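\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\bar{\mathbb{E}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\AMSE}{{\rm AMSE}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp low noise sensitivity of convex and nonconvex $\ell_q$-minimization under general designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector $\beta\in\R^p$ is estimated from $n\ge p$ observations $y=X\beta+w$ by optimally tuned $\ell_q$-regularized least squares (LQLS). When the signal is dense and the noise level $\sigma$ is small, these estimators differ from ordinary least squares only in the second-order term of the mean square error. Weng and Maleki studied this term for iid Gaussian designs and $1\le q\le2$. They found it for $q>1$ when the signal has little mass near zero, and they bounded it for LASSO up to an iterated logarithm.

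We find the term, with its exact constant, for every $1\le q\le 2$ and every dense signal distribution with a finite second moment. This follows from a finite sample formula that holds for every well-conditioned design. We then find the second-order term of the global minimizer of the nonconvex problem, $0<q<1$, again for every well-conditioned design. For regular signal densities the gain over least squares changes order at $q=1/2$, from $\sigma^4$ to $\sigma^{6/(1+q)}$. For densities with a pole $|x|^{\ell-1}$ there are five regimes. LASSO gains order $\sigma^{2+2\ell}$, while every $q<1-\ell/2$ gains order $\sigma^{2+\ell}$, the largest order available to any estimator.
\end{abstract}

\section{Introduction}

\subsection{Problem statement}

Let $y=X\beta+w$, where $X\in\R^{n\times p}$ has full column rank and the noise has level $\sigma$. The $\ell_q$-regularized least squares (LQLS) estimators, or bridge estimators \cite{FF}, are
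\begin{equation}\label{eq:lqls}
\hat\beta(\lambda,q)\in\argmin_{b\in\R^p}\ \frac12|y-Xb|_2^2+\lambda\sum_{i=1}^p|b_i|^q,\qquad 0<q\le2,\quad\lambda\ge0,
\end{equation}
where $|\cdot|_2$ is the Euclidean norm. LASSO is the case $q=1$ and ridge is the case $q=2$. For $q<1$ the problem is not convex, and $\hat\beta$ always means a global minimizer.

Without noise, ordinary least squares (OLS) already recovers $\beta$, so a noiseless analysis cannot rank these estimators. Weng and Maleki \cite{WM} ranked them by expanding the asymptotic mean square error (AMSE) as $\sigma\to0$. They take an iid Gaussian design with $n/p\to\delta>1$. Put $\rho=\delta/(\delta-1)$, let $B$ follow the limiting distribution of the coefficients, and let $F(t)=\Pb(|B|\le t)$. Their main result \cite[Theorem 4]{WM} concerns the amount by which the optimally tuned AMSE falls below the OLS value $\rho\sigma^2$. If $q=2$, or if $1<q<2$ and $F(t)=O(t^{2-q+\epsilon})$, this amount is
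\begin{equation}\label{eq:WM}
\rho^3C_q\sigma^4+o(\sigma^4),\qquad C_q=\frac{(q-1)^2(\E|B|^{q-2})^2}{\E|B|^{2q-2}}.
\end{equation}
If $q=1$ and $F(t)=\Theta(t^\ell)$, it lies between constant multiples of $\sigma^{2\ell+2}$ and $\sigma^{2\ell+2}(\log\cdots\log(1/\sigma))^\ell$. We strengthen this theorem in three directions.
\begin{enumerate}
\item \emph{The signal.} One formula gives the exact second-order term for all $q\in[1,2]$, with no condition on the rate at which $F$ vanishes at zero (Theorem \ref{thm:amse}). It removes the iterated logarithm and supplies the constant for LASSO. It thereby settles the comparison, left open in \cite{WM}, between LASSO and the other estimators when the density is finite and positive at zero.
\item \emph{The design.} The formula is the limit of a finite sample result for an arbitrary fixed design and an arbitrary signal (Theorem \ref{thm:finite}). The constants in its error bound depend on $X$ only through the extreme singular values.
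\item \emph{The regularizer.} We obtain exact second-order terms for $0<q<1$, for general designs and two large classes of signal densities (Theorems \ref{thm:reg} and \ref{thm:sing}). New rates appear, and a nonconvex penalty can gain a power of $\sigma$ over every convex member of the family.
\end{enumerate}

Section \ref{sec:related} reviews earlier work and Section \ref{sec:frame} sets up the framework. The results are stated and discussed in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\subsection{Related work}\label{sec:related}

The closest work is \cite{WM}. It builds on the higher-order analysis of sparse signals by Weng, Maleki and Zheng \cite{WMZ}, and large sample expansions of the same kind appear in \cite{WWM}. These papers expand the solution of a fixed point equation that characterizes the AMSE for iid Gaussian designs \cite{BM,TAH}. Similar equations are known for convex penalties under correlated Gaussian \cite{CMW} and rotationally invariant \cite{GAK} designs. Such equations have also been used to show that convex penalties can fall short of the Bayes risk \cite{CM,TYR}. We use no fixed point equation. We expand the estimator around OLS, and for this reason the design need not be random.

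Less is known for $q<1$. Zheng et al.\ \cite{Zheng} give low noise expansions for sparse signals, and Huang, Zeng and Yang \cite{HZY} extend them to Gaussian designs whose covariance has $2\times2$ blocks. Both rely on the replica method for their statements about the global minimizer. Vilucchio et al.\ \cite{Vil} prove replica formulas for a class of nonconvex problems with Lipschitz proximal maps, which excludes $\ell_q$ with $q<1$. Liu, Adhikari and Pandit \cite{LAP} allow discontinuous proximal maps, but their theorem describes the iterates of a message passing algorithm. We know of no earlier proof of a second-order expansion for the global minimizer of \eqref{eq:lqls} with $q<1$ and $p$ proportional to $n$, even for iid Gaussian designs.

Several ingredients are classical. Hoerl and Kennard \cite{HK} compared ridge with OLS at small $\lambda$. Our formula in the convex case is a matrix version of the efficiency ratio $(\E\psi')^2/\E\psi^2$ of Huber \cite{Huber}. We use Stein's lemma \cite{Stein}, and Lemma \ref{lem:score} is a localized form of the identity that links Bayes risk to Fisher information \cite{Brown}. Lemma \ref{lem:sub}, on random submatrices, and its method of proof are due to Rudelson and Vershynin \cite{RV}.

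\section{The asymptotic framework}\label{sec:frame}

We work in two settings. The first is that of \cite{WM}.

\begin{definition}\label{def:conv}
Instances $(X,\beta,w)$ indexed by $p$ form a converging sequence if $n/p\to\delta$, the matrix $X$ has iid $N(0,1/n)$ entries, and the empirical distributions of the deterministic vectors $\beta$ and $w$ converge weakly and in second moment. The limit for $\beta$ is the law of a variable $B$ with $\E B^2<\infty$. The limit for $w$ has mean zero and variance $\sigma^2$.
\end{definition}

We need only the following fact about this setting (\cite[Theorem 2.1]{WMZ}, and \cite[Lemma 1]{WM} for $\lambda=0$). For $\delta>1$, $q\in[1,2]$ and $\lambda\ge0$, the error $p^{-1}|\hat\beta(\lambda,q)-\beta|_2^2$ converges almost surely to a number $\AMSE(\lambda,q,\sigma)$ that depends only on $\lambda,q,\sigma,\delta$ and the law of $B$. We write $\AMSE_*(q,\sigma)$ for its infimum over $\lambda$.

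In the second setting the design is fixed.

\begin{definition}\label{def:reg}
A design $X$ is $\kappa$-regular if the eigenvalues of $H=(X'X)^{-1}$ lie in $[1/\kappa,\kappa]$. For such a design, let $w\sim N(0,\sigma^2I_n)$, and let $\beta$ be fixed, or random and independent of $w$ with $\E|\beta|_2^2<\infty$. Let $u=HX'y$ be the OLS estimate. The gain of an estimator $\tilde\beta$ is
\[
p^{-1}\E|u-\beta|_2^2-p^{-1}\E|\tilde\beta-\beta|_2^2 .
\]
The gain of $\hat\beta(\lambda,q)$ is denoted by $\G(\lambda)$, and $\G_*=\sup_{\lambda\ge0}\G(\lambda)$.
\end{definition}

Thus optimally tuned LQLS has mean square error $\sigma^2\tr(H)/p-\G_*$. If \eqref{eq:lqls} has several solutions, any measurable choice is allowed. The relation $\sim$ means that a ratio tends to one. In the setting of Definition \ref{def:reg}, limits as $\sigma\to0$ are \emph{uniform} over $n$, $p$ and all $\kappa$-regular designs. The design will mostly enter through
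\[
M_t=\frac1p\sum_{i=1}^p(H^2)_{ii}\,H_{ii}^{\,t},\qquad\text{in particular}\quad M_0=\frac1p\tr H^2 .
\]

Almost surely, the Gaussian designs of Definition \ref{def:conv} with $\delta\ge\delta_0>1$ are $\kappa$-regular for large $p$, with $\kappa$ depending only on $\delta_0$, and
\begin{equation}\label{eq:gauss}
\max_i|H_{ii}-\rho|\to0,\qquad M_t\to\rho^{3+t}.
\end{equation}
Indeed, the extreme eigenvalues of $X'X$ tend to $(1\pm\delta^{-1/2})^2$, and its spectral distribution tends to the Marchenko--Pastur law, whose moment of order $-2$ is $\rho^3$ \cite{BS}. The first limit in \eqref{eq:gauss} follows from a union bound, since $n/H_{ii}$ has the $\chi^2_{n-p+1}$ distribution.

Throughout, $Z$ is a standard normal variable independent of $B$, its density is $\phi$, and
\[
\psi(x)=q\sign(x)|x|^{q-1}
\]
is the derivative of the penalty. Scalar functions act on vectors coordinatewise.

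\section{Our main contributions}\label{sec:main}

\subsection{A finite sample formula}

The gain of a convex LQLS is determined by two moments of the OLS estimate:
\begin{equation}\label{eq:AV}
A=\frac1{p\sigma^2}\sum_{i=1}^p\frac{(H^2)_{ii}}{H_{ii}}\,\E[(u_i-\beta_i)\psi(u_i)],\qquad V=\frac1p\E|H\psi(u)|_2^2 .
\end{equation}
By Stein's lemma, $A=p^{-1}\sum_i(H^2)_{ii}\E\psi'(u_i)>0$ for $q\ge1$. When $q=1$, $\E\psi'(u_i)$ is read as twice the density of $u_i$ at zero. We measure the size of the noise by
\[
\theta=\frac{\sigma^{q-1}}{\sqrt V}\quad(1<q\le2),\qquad
\theta=\Big(\frac1p\sum_{i=1}^p\E\frac{\sigma^2}{(\sigma+|\beta_i|)^2}\Big)^{1/2}\quad(q=1).
\]

\begin{theorem}\label{thm:finite}
Let $q\in[1,2]$. There are $\theta_0,C>0$, depending only on $q$ and $\kappa$, with the following property. In the setting of Definition \ref{def:reg}, if $\theta\le\theta_0$, then
\[
\Big|\G_*-\frac{\sigma^4A^2}{V}\Big|\le C\theta^{1/8}\,\frac{\sigma^4A^2}{V}.
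\]
Moreover, for every $x\in[0,2]$,
\begin{equation}\label{eq:parabola}
\Big|\G\Big(\frac{x\sigma^2A}{V}\Big)-(2x-x^2)\frac{\sigma^4A^2}{V}\Big|\le C\theta^{1/8}\,\frac{\sigma^4A^2}{V}.
\end{equation}
\end{theorem}

The proof is in Section \ref{pf:finite}. The error is relative, so the theorem remains sharp when the gain is exponentially small. By \eqref{eq:parabola}, the tuning $\lambda=\sigma^2A/V$ is optimal to second order.

\subsection{Second-order noise sensitivity of AMSE}

For $s>0$ and $0<q\le2$ define
\[
a_q(s)=\frac{\E[Z\psi(B+sZ)]}{qs}.
\]
This equals $(q-1)\E|B+sZ|^{q-2}$ for $q>1$, and $2s^{-1}\E\phi(B/s)$ for $q=1$.

\begin{theorem}\label{thm:amse}
Consider a converging sequence with $\delta>1$ and $\Pb(B=0)=0$. For every $q\in[1,2]$, as $\sigma\to0$,
\[
\AMSE_*(q,\sigma)=\rho\sigma^2-(1+o(1))\,\frac{\rho^3\,a_q(\sigma\sqrt\rho)^2}{\E|B|^{2q-2}}\,\sigma^4 .
\]
The $o(1)$ term is uniform over $\delta\ge\delta_0$, for each $\delta_0>1$.
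\end{theorem}

To state explicit cases, put
\[
K_{q,\ell}=\frac{2^{(q+\ell)/2}\,\Gamma(1+\frac\ell2)\,\Gamma(\frac{1+q}2)\,\Gamma(1-\frac{q+\ell}2)}{\Gamma(1-\frac q2)\,\Gamma(\frac{1-\ell}2)},\qquad 0<\ell<1,\quad 0<q<2-\ell .
\]

\begin{corollary}\label{cor:amse}
Under the conditions of Theorem \ref{thm:amse}, let $D_q(\sigma)=\rho\sigma^2-\AMSE_*(q,\sigma)$.
\begin{itemize}
\item[(i)] For $1<q\le2$, $\sigma^{-4}D_q(\sigma)\to\rho^3C_q\in(0,\infty]$. Thus the second-order term has order $\sigma^4$ if and only if $\E|B|^{q-2}<\infty$.
\item[(ii)] If $F(t)=\Theta(t^\ell)$ as $t\to0$, with $\ell>0$, then $D_1(\sigma)=\Theta(\sigma^{2\ell+2})$. If $F(t)\sim ct^\ell$, then
\[
D_1(\sigma)\sim c^2(\E|Z|^{\ell+1})^2\rho^{\ell+2}\sigma^{2\ell+2}.
\]
\item[(iii)] If $F(t)\sim ct^\ell$ with $0<\ell<1$, then
\[
D_q(\sigma)\sim\frac{c^2K_{q,\ell}^2\,\rho^{q+\ell+1}}{\E|B|^{2q-2}}\sigma^{2q+2\ell}\quad(1\le q<2-\ell),\qquad
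D_{2-\ell}(\sigma)\sim\frac{c^2\ell^2(1-\ell)^2\rho^3}{\E|B|^{2-2\ell}}\sigma^4\log^2\frac1\sigma .
\]
\end{itemize}
\end{corollary}

Both results are proved in Section \ref{pf:amse}. We note three consequences.
\begin{enumerate}
\item Parts (i) and (ii) imply \cite[Theorem 4]{WM}. For $q>1$, part (iii) treats signals that are excluded there.
\item Suppose the density of $|B|$ tends to $c\in(0,\infty)$ at zero. Then $D_1(\sigma)\sim\rho^3c^2\sigma^4$. So LASSO beats the estimator with exponent $q>1$ if $c^2>C_q$, and loses if $c^2<C_q$. In particular it beats ridge if $c^2\,\E B^2>1$.
\item Theorem \ref{thm:amse} is also exact for signals bounded away from zero, where \cite[Theorem 3]{WM} gives only an upper bound on $D_1$. For example, $|B|\equiv\mu$ gives $D_1(\sigma)\sim\frac2\pi\rho^2\sigma^2e^{-\mu^2/(\rho\sigma^2)}$.
\end{enumerate}

\subsection{Nonconvex regularizers}

We return to Definition \ref{def:reg} and allow every $q\in(0,2]$. In this subsection the $\beta_i$ are iid copies of a variable $B$ with an even density $f$. We write $J=-f'/f$, with $J=0$ where $f=0$. We begin with regular densities.

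\begin{theorem}\label{thm:reg}
Let $q\in(0,2]$. Suppose $f$ is absolutely continuous and $\E|J(B)|^r<\infty$ for some $r\ge2$ with $r>1/q$. Put $\alpha_q=\E[J(B)\psi(B)]/q$. If $\alpha_q>0$, then as $\sigma\to0$,
\[
\G_*\sim
\begin{cases}
\dfrac{\alpha_q^2M_0}{\E|B|^{2q-2}}\,\sigma^4,&\frac12<q\le2,\\[3mm]
\dfrac{3\alpha_q^2M_0}{8f(0)}\,\dfrac{\sigma^4}{\log(1/\sigma)},&q=\frac12,\\[3mm]
\dfrac{1+q}3\Big(\dfrac{q\alpha_qM_0}{1-q}\Big)^{\frac3{1+q}}\Big(\dfrac{1-2q}{f(0)M_{(2q-1)/(2-q)}}\Big)^{\frac{2-q}{1+q}}\sigma^{\frac6{1+q}},&0<q<\frac12 .
\end{cases}
\]
If $q<1$ and $\alpha_q<0$, then $\G_*=0$ for all small $\sigma$. No estimator has gain larger than $M_0\E J(B)^2\sigma^4$.
\end{theorem}

The proof is in Section \ref{pf:reg}. For $q<1$, Fubini's theorem gives
\begin{equation}\label{eq:alpha}
\alpha_q=-2\int_0^\infty x^{q-1}f'(x)\,dx=2(1-q)\int_0^\infty(f(0)-f(x))x^{q-2}\,dx .
\end{equation}
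Hence $\alpha_q>0$ implies $f(0)>0$, and $\alpha_q>0$ holds whenever $f$ is largest at zero. If $f(0)=0$, the best tuning of a nonconvex LQLS at low noise is exactly $\lambda=0$.

As an example, let $f(x)\propto e^{-b|x|^{q_0}}$ with $1/2<q_0\le2$. For $q=q_0$ the functions $J$ and $\psi$ are proportional, so $\G_*\sim M_0\E J(B)^2\sigma^4$. This LQLS is therefore second-order optimal among all estimators. In particular, the exponent $\max(1,q_0)$ found in \cite[Lemma 3]{WM} ceases to be optimal for $1/2<q_0<1$ once $q<1$ is allowed.

We next consider approximately sparse signals, whose density has a pole at zero. Let
\[
\eta(y;\chi)\in\argmin_{b\in\R}\ \tfrac12(b-y)^2+\chi|b|^q
\]
be the scalar proximal map. For $q<1-\ell/2$ define
\[
\Lambda(\chi)=\int_0^\infty\big[1-\E(\eta(x+Z;\chi)-x)^2\big]\ell x^{\ell-1}dx,\qquad
\Psi(\gamma)=\frac1p\sum_{i=1}^p(H^2)_{ii}H_{ii}^{\ell/2-1}\Lambda(\gamma H_{ii}^{q/2}).
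\]

\begin{theorem}\label{thm:sing}
Suppose $f$ is locally absolutely continuous on $\R\setminus\{0\}$ and $\E[J(B)^2\ind{|B|>t}]<\infty$ for every $t>0$. Suppose also that, for some $c>0$ and $0<\ell<1$,
\[
f(x)\sim\tfrac12c\ell|x|^{\ell-1},\qquad f'(x)=O(|x|^{\ell-2})\qquad(x\to0).
\]
Then as $\sigma\to0$,
\[
\G_*\sim
\begin{cases}
M_0C_q\,\sigma^4,&2-\ell<q\le2,\\[2mm]
\dfrac{c^2\ell^2(1-\ell)^2M_0}{\E|B|^{2q-2}}\,\sigma^4\log^2(1/\sigma),&q=2-\ell,\\[3mm]
\dfrac{c^2K_{q,\ell}^2M_{(q+\ell)/2-1}^2}{M_0\,\E|B|^{2q-2}}\,\sigma^{2q+2\ell},&1-\frac\ell2<q<2-\ell,\\[3mm]
\dfrac{cK_{q,\ell}^2M_{(q+\ell)/2-1}^2}{\ell M_0}\,\dfrac{\sigma^{2+\ell}}{\log(1/\sigma)},&q=1-\frac\ell2,\\[3mm]
c\,\sup_{\gamma>0}\Psi(\gamma)\ \sigma^{2+\ell},&0<q<1-\frac\ell2 .
\end{cases}
\]
The supremum lies between two positive constants that do not depend on the $\kappa$-regular design. The gain of every estimator is at most $C\sigma^{2+\ell}$ for $\sigma\le1$, where $C$ depends only on $f$ and $\kappa$.
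\end{theorem}

The proof is in Section \ref{pf:sing}. Among the convex estimators LASSO is the best, with a gain of order $\sigma^{2+2\ell}$. The rate continues to improve below $q=1$, and for $q<1-\ell/2$ it has the order of the Bayes estimator's gain.

By \eqref{eq:gauss}, Theorems \ref{thm:reg} and \ref{thm:sing} apply to the Gaussian designs of \cite{WM}, conditionally on $X$. Since they are uniform in $p$, they do not need the limit $p\to\infty$ to exist at fixed $\sigma$, and we do not claim that it does. They concern Gaussian noise and exact global minimizers, and they do not cover $q=0$.

\subsection{Implications for classical asymptotics}

A large sample has the same effect as a small noise. The uniformity of our results makes this precise, and yields second-order complements to the first-order theory of Knight and Fu \cite{KF}.

\begin{corollary}
(i) Under the conditions of Theorem \ref{thm:amse}, for $q\in[1,2]$, fixed $\sigma>0$ and $\delta\to\infty$,
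\[
\AMSE_*(q,\sigma/\sqrt\delta)=\frac{\sigma^2}{\delta-1}-(1+o(1))\frac{\sigma^4\,a_q(\sigma/\sqrt{\delta-1})^2}{\delta^2\,\E|B|^{2q-2}} .
\]
(ii) Fix $p$, $\sigma>0$, $q\in(1,2]$ and a vector $\beta$ without zero entries. Let $w\sim N(0,\sigma^2I_n)$ and $X'X/n\to\Sigma\succ0$. Then
\[
\inf_{\lambda\ge0}\E|\hat\beta(\lambda,q)-\beta|_2^2=\sigma^2\tr(X'X)^{-1}-\frac{\sigma^4}{n^2}\,\frac{\big(\sum_i(\Sigma^{-2})_{ii}\psi'(\beta_i)\big)^2}{|\Sigma^{-1}\psi(\beta)|_2^2}+o(n^{-2}).
\]
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{thm:amse} at noise level $\sigma/\sqrt\delta$. For (ii), apply Theorem \ref{thm:finite} to the design $X/\sqrt n$ at noise level $\sigma/\sqrt n$. Then $pV\to|\Sigma^{-1}\psi(\beta)|_2^2$ and $\theta\to0$. By Lemma \ref{lem:gauss}(a) below, $\E\psi'(u_i)\to\psi'(\beta_i)$.
\end{proof}

Part (i) strengthens \cite[Theorems 5 and 6]{WM} in the same way as Theorem \ref{thm:amse} strengthens the low noise expansions. Part (ii) holds in fixed dimension, with no iterated limit.

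\section{Proofs of our main results}\label{sec:proofs}

\subsection{Notations and preliminaries}

We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ when it holds in both directions. The constant depends only on $q$ and $\kappa$ in Section \ref{pf:finite}. Elsewhere it may also depend on the law of $B$ and on fixed exponents. Uniform limits are proved along arbitrary sequences of designs with $\sigma\to0$.

Let $\Eb=p^{-1}\sum_{i}\E$. For random vectors we put $\ip xz=\Eb x_iz_i$, $\|x\|_r=(\Eb|x_i|^r)^{1/r}$ and $\|x\|=\|x\|_2$. Define
\[
\zeta=u-\beta,\quad\xi=H\zeta,\quad\omega_i=(H^2)_{ii},\quad s_i=\sigma\sqrt{H_{ii}},\quad\Delta=\hat\beta-u,\quad g=-H^{-1}\Delta .
\]
The vector $\zeta$ has law $N(0,\sigma^2H)$ and is independent of $\beta$. Since $|y-Xb|_2^2=|y-Xu|_2^2+(b-u)'H^{-1}(b-u)$, the vector $\Delta$ minimizes
\[
\Phi(x)=\tfrac12x'H^{-1}x+\sum_iP_i(x_i),\qquad P_i(t)=\lambda(|u_i+t|^q-|u_i|^q).
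\]
In particular $g_i=\lambda\psi(\hat\beta_i)$ whenever $\hat\beta_i\ne0$. Expanding $\hat\beta-\beta=\zeta-Hg$ gives
\begin{equation}\label{eq:gain}
\G(\lambda)=2\ip\xi g-\|Hg\|^2 .
\end{equation}
Since $\E\xi_i\zeta_i=\sigma^2\omega_i$, we can write
\begin{equation}\label{eq:regress}
\xi_i=(\omega_i/H_{ii})\zeta_i+\xi_i^\perp,
\end{equation}
where $\xi_i^\perp$ is a centered Gaussian of variance $\lesssim\sigma^2$, independent of $(\beta,\zeta_i)$. Hence $\ip\xi{\psi(u)}=\sigma^2A$. We use the definitions \eqref{eq:AV} for $q<1$ as well. For iid coefficients,
\begin{equation}\label{eq:Aiid}
A=\frac qp\sum_i\omega_i\,a_q(s_i).
\end{equation}

The next three lemmas are one-dimensional. Let $m_q(x)=\E[Z\psi(x+Z)]/q$, so that $a_q(s)=s^{q-2}\E m_q(B/s)$.

\begin{lemma}\label{lem:gauss}
(a) For $0\le\nu<1$ we have $\E(1+|Z|)|x+Z|^{-\nu}\lesssim(1+|x|)^{-\nu}\lesssim\E|x+Z|^{-\nu}$, and $|x|^\nu\E|x+Z|^{-\nu}\to1$ as $|x|\to\infty$.

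(b) Let $0<q<2$. Suppose $|k(y)|\le L|y|^{q-1}$ for all $y\neq0$, and $k$ is differentiable with $|k'(y)|\le L|y|^{q-2}$ for $|y|\ge y_0$. Then $|\E Zk(x+Z)|\le C(q,y_0)L(1+|x|)^{q-2}$. Moreover $|x|^{2-q}m_q(x)\to q-1$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
For bounded $x$ the bounds hold because $|y|^{-\nu}$ and $|y|^{q-1}$ are locally integrable. For large $|x|$, write $\E Zk(x+Z)=\E Z(k(x+Z)-k(x))$ in part (b). In each expectation the event $|Z|>|x|/2$ contributes $O(e^{-x^2/10})$. On the complement $|x+Z|\asymp|x|$. The bounds follow, by the mean value theorem in case (b), and the limits follow by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $F(t)\sim ct^\ell$ as $t\to0$. Let $m$ be even and continuous, with $|m(x)|\le L(1+|x|)^{-\nu}$. As $s\to0$:

(a) If $\nu>\ell$, then $s^{-\ell}\E m(B/s)\to c\int_0^\infty m(x)\ell x^{\ell-1}dx$. The convergence is uniform over equicontinuous families with the same $L$ and $\nu$.

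(b) If $\nu=\ell$ and $|x|^\ell m(x)\to m_\infty>0$ as $|x|\to\infty$, then $\E m(B/s)\sim c\ell m_\infty s^\ell\log(1/s)$.
\end{lemma}

\begin{proof}
(a) The function $x\mapsto s^{-\ell}F(sx)$ tends to $cx^\ell$ and is $\lesssim x^\ell$. The associated measures therefore converge weakly on each $[0,R]$. A sum over dyadic intervals shows that $(R,\infty)$ contributes $\lesssim LR^{\ell-\nu}$.

(b) The event $|B|\le Rs$ contributes $O_R(s^\ell)$. On the complement, the ratio of $m(B/s)$ to $m_\infty s^\ell|B|^{-\ell}$ is close to one if $R$ is large. Integration by parts gives $\E|B|^{-\ell}\ind{|B|>t}\sim c\ell\log(1/t)$.
\end{proof}

\begin{lemma}\label{lem:aq}
(a) If $1<q\le2$ and $\Pb(B=0)=0$, then $a_q(s)\to(q-1)\E|B|^{q-2}\in(0,\infty]$ as $s\to0$.

(b) Let $F(t)\sim ct^\ell$ with $0<\ell<1$. Then $a_q(s)\sim cK_{q,\ell}s^{q+\ell-2}$ for $0<q<2-\ell$, and $a_{2-\ell}(s)\sim c\ell(1-\ell)\log(1/s)$.
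\end{lemma}

\begin{proof}
(a) The case $q=2$ is trivial. Otherwise, by Lemma \ref{lem:gauss}(b), the nonnegative function $s^{q-2}m_q(b/s)$ is $\lesssim|b|^{q-2}$ and tends to $(q-1)|b|^{q-2}$. Use dominated convergence if $\E|B|^{q-2}<\infty$, and Fatou's lemma if not.

(b) By Lemmas \ref{lem:gauss}(b) and \ref{lem:avg}, it remains to show that $\int_0^\infty m_q(x)\ell x^{\ell-1}dx=K_{q,\ell}$. We have
\[
qm_q(x)=\frac{d^2}{dx^2}\E|x+Z|^q,\qquad |y|^q=\frac{q}{2\Gamma(1-q/2)}\int_0^\infty\frac{1-e^{-ty^2}}{t^{1+q/2}}\,dt,\qquad \E e^{-t(x+Z)^2}=\frac{e^{-vx^2}}{\sqrt{1+2t}},
\]
where $v=t/(1+2t)$. Also $\int_0^\infty(2v-4v^2x^2)e^{-vx^2}x^{\ell-1}dx=(1-\ell)\Gamma(\ell/2)v^{1-\ell/2}$. The same integral with absolute values is a constant times $v^{1-\ell/2}$, so Fubini's theorem applies and gives
\[
\int_0^\infty m_q(x)\ell x^{\ell-1}dx=\frac{\ell(1-\ell)\Gamma(\ell/2)}{2\Gamma(1-q/2)}\int_0^\infty t^{-(q+\ell)/2}(1+2t)^{(\ell-3)/2}dt .
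\]
The last integral is the beta integral $2^{(q+\ell)/2-1}\Gamma(1-\frac{q+\ell}2)\Gamma(\frac{1+q}2)/\Gamma(\frac{3-\ell}2)$. The product is $K_{q,\ell}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}\label{pf:finite}

\subsubsection{Roadmap}

The statement is unchanged when $(\beta,w,\lambda)$ is replaced by $(\beta/\sigma,w/\sigma,\lambda\sigma^{q-2})$, so we take $\sigma=1$. Call $\lambda>0$ \emph{relevant} if $\G(\lambda)\ge0$ or $\lambda\le2A/V$. We show that, for small $\theta$, every relevant $\lambda$ satisfies
\begin{equation}\label{eq:goal}
|\G(\lambda)-2\lambda A+\lambda^2V|\lesssim\theta^{1/8}(\lambda A+\lambda^2V).
\end{equation}
Taking $\lambda=xA/V$ gives \eqref{eq:parabola}, and hence the lower bound on $\G_*$. The upper bound follows by maximizing $2(1+C\theta^{1/8})\lambda A-(1-C\theta^{1/8})\lambda^2V$ over $\lambda$.

Put $d=g/\lambda-\psi(u)$. By \eqref{eq:gain},
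\begin{equation}\label{eq:gaind}
\G(\lambda)=2\lambda A+2\lambda\ip\xi d-\lambda^2\|H\psi(u)+Hd\|^2 .
\end{equation}
Note also that $\G(\lambda)\ge0$ implies $\|\Delta\|\le2\|\zeta\|\lesssim1$.

\subsubsection{Proof for the case $1<q\le2$}

Here $\theta=V^{-1/2}$ and $d=\psi(u+\Delta)-\psi(u)$. The function $\psi$ is H\"older continuous of order $q-1$, and $|\psi(1+t)-\psi(1)|\lesssim|t|$ for all $t$. By homogeneity,
\begin{equation}\label{eq:dpoint}
|d_i|\lesssim\min\big(|\Delta_i|^{q-1},\ |\Delta_i|\,|u_i|^{q-2}\big).
\end{equation}
In particular $\|d\|\lesssim1+\|\Delta\|$. Since $A=q(q-1)\Eb\omega_i|u_i|^{q-2}$, Lemma \ref{lem:gauss}(a) and \eqref{eq:regress} give
\begin{equation}\label{eq:Abound}
\Eb|\xi_i||u_i|^{q-2}\lesssim\Eb(1+|\beta_i|)^{q-2}\asymp A\lesssim1 .
\end{equation}

If $\lambda\le2A/V$, then $\lambda\lesssim\theta^2$, and so $\|\Delta\|=\lambda\|H\psi(u)+Hd\|\lesssim\theta+\theta^2(1+\|\Delta\|)$. Thus, for small $\theta$, every relevant $\lambda$ has $\|\Delta\|\lesssim1$ and $\|d\|\lesssim1$. It follows that
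\[
\|H\psi(u)+Hd\|^2=V(1+O(\theta)),\qquad\|\Delta\|\lesssim\lambda\sqrt V=\theta\lambda V .
\]
Let $\varepsilon>0$. Considering separately $|\Delta_i|\le\varepsilon$ and $|\Delta_i|>\varepsilon$ in \eqref{eq:dpoint}, we get $|d_i|\lesssim\varepsilon|u_i|^{q-2}+\varepsilon^{q-2}|\Delta_i|$. By \eqref{eq:Abound} and the Cauchy--Schwarz inequality,
\[
|\ip\xi d|\lesssim\varepsilon A+\varepsilon^{q-2}\theta\lambda V .
\]
With $\varepsilon=\sqrt\theta$ this is $\lesssim\sqrt\theta(A+\lambda V)$. Substituting in \eqref{eq:gaind} proves \eqref{eq:goal}.

\subsubsection{Proof for the case $q=1$}

Now $V\asymp1$ and $A\asymp\Eb\phi(\beta_i/s_i)\lesssim\theta$. The vector $g/\lambda$ is a subgradient of the $\ell_1$ norm at $\hat\beta$. Hence $\|\Delta\|\lesssim\lambda$ and $|d_i|\le2\cdot\ind{|u_i|\le|\Delta_i|}$. By \eqref{eq:gaind},
\begin{equation}\label{eq:Y}
|\G(\lambda)-2\lambda A+\lambda^2V|\lesssim\lambda Y+\lambda^2\sqrt Y,\qquad Y=\Eb(1+|\xi_i|)\ind{|u_i|\le|\Delta_i|}.
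\end{equation}

We first show that every relevant $\lambda$ is $\lesssim\theta$. This is clear if $\lambda\le2A/V$. Suppose $\G(\lambda)\ge0$, so that $\|\Delta\|\lesssim1$. The indicator in $Y$ is at most $(1+|\Delta_i|)(1+|\zeta_i|)/(1+|\beta_i|)$. The Cauchy--Schwarz inequality and the independence of $\beta$ and $\zeta$ give $Y\lesssim\theta$. Then \eqref{eq:Y} yields $\lambda^2(V-C\sqrt\theta)\lesssim\lambda\theta$, as required.

Next we improve the bound on $Y$. For $0<\varepsilon\le1$,
\[
Y\le\Eb(1+|\xi_i|)\ind{|u_i|\le\varepsilon}+\Eb(1+|\xi_i|)\ind{|\Delta_i|>\varepsilon}.
\]
Given $\beta$, the event $|u_i|\le\varepsilon$ confines the standard normal $\zeta_i/s_i$ to an interval of length $\lesssim\varepsilon$ centered at $-\beta_i/s_i$. On this interval $(1+|z|)\phi(z)\lesssim\phi(\beta_i/s_i)^{7/8}$. By \eqref{eq:regress} and Jensen's inequality, the first term is $\lesssim\varepsilon A^{7/8}$. By the inequalities of H\"older and Markov, the second is at most $\|1+|\xi|\|_4(\|\Delta\|/\varepsilon)^{3/2}\lesssim(\lambda/\varepsilon)^{3/2}$. The choice $\varepsilon=(A+\lambda)^{1/4}$ gives
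\[
Y\lesssim(A+\lambda)^{9/8}\lesssim\theta^{1/8}(A+\lambda)\lesssim\theta^{9/8}.
\]
Now \eqref{eq:Y} implies \eqref{eq:goal}. \qed

\subsection{Proofs of Theorem \ref{thm:amse} and Corollary \ref{cor:amse}}\label{pf:amse}

\begin{lemma}\label{lem:iid}
Let $q\in[1,2]$. In the setting of Definition \ref{def:reg}, let the $\beta_i$ be iid copies of a symmetric $B$ with $\Pb(B=0)=0$. As $\sigma\to0$, we have $\theta\to0$, $V\sim q^2M_0\E|B|^{2q-2}$ and
\[
\G_*\sim\frac{\sigma^4\big(p^{-1}\sum_i\omega_ia_q(s_i)\big)^2}{M_0\,\E|B|^{2q-2}} .
\]
\end{lemma}

\begin{proof}
The $\psi(\beta_i)$ are independent and centered, so $\|H\psi(\beta)\|^2=q^2M_0\E|B|^{2q-2}$. Also $\|\psi(u)-\psi(\beta)\|\to0$. This follows from H\"older continuity if $q>1$, and from $\Pb(|B|\le\sigma\sqrt\kappa|Z|)\to0$ if $q=1$. The claim about $V$ follows. It implies $\theta\to0$ for $q>1$, and dominated convergence gives the same for $q=1$. Now apply Theorem \ref{thm:finite} and \eqref{eq:Aiid}.
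\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amse}]
Changing the sign of $\beta_i$ together with that of the $i$th column of $X$ preserves both the error and the law of $X$. So the AMSE depends on $B$ only through $|B|$, and we may take $B$ symmetric. We may compute the AMSE with iid $\beta_i$ and Gaussian $w$, since these almost surely give a converging sequence.

Fix $\sigma$ and $\lambda$, and condition on a typical sequence of designs. Comparing $\hat\beta$ with $b=0$ gives $|\Delta|_2\lesssim|u|_2$. Hence the error is $\lesssim p^{-1}(|\beta|_2^2+|\zeta|_2^2)$, which is uniformly integrable. Together with \eqref{eq:gauss} and \eqref{eq:Aiid}, this shows that as $p\to\infty$,
\[
\G(\lambda)\to\rho\sigma^2-\AMSE(\lambda,q,\sigma),\qquad A\to A_\infty=q\rho^3a_q(\sigma\sqrt\rho)>0 .
\]
Put $V_\infty=q^2\rho^3\E|B|^{2q-2}$. By Lemma \ref{lem:iid}, $\limsup_p(\theta+|V/V_\infty-1|)$ tends to zero with $\sigma$, uniformly in $\delta\ge\delta_0$. Theorem \ref{thm:finite} therefore gives
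\[
\rho\sigma^2-\AMSE(\lambda,q,\sigma)\le(1+o(1))\sigma^4A_\infty^2/V_\infty,
\]
with an $o(1)$ that does not depend on $\lambda$. By \eqref{eq:parabola}, the reverse inequality holds at $\lambda=\sigma^2A_\infty/V_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:amse}]
Parts (i) and (iii) follow from Theorem \ref{thm:amse} and Lemma \ref{lem:aq}. For (ii), the identity $2\phi(x)=\E|Z|\ind{|Z|\ge|x|}$ gives $s\,a_1(s)=\E[|Z|F(s|Z|)]$. If $F(t)=\Theta(t^\ell)$, then $F(t)\asymp\min(t^\ell,1)$ for all $t>0$, so $s\,a_1(s)\asymp s^\ell$. If $F(t)\sim ct^\ell$, dominated convergence gives $s\,a_1(s)\sim cs^\ell\E|Z|^{\ell+1}$.
\end{proof}

\subsection{Lemmas for the nonconvex case}

\subsubsection{Roadmap}

From now on the coefficients are iid with an even density. For $q<1$ and $\lambda>0$, put
\[
\tau=\lambda^{1/(2-q)},\qquad\text{so that}\quad\lambda\tau^q=\tau^2 .
\]
This is the scale at which the penalty sets coordinates to zero. There are two ways to approximate $g$ in \eqref{eq:gain}. If the coordinates with $|u_i|\gg\tau$ dominate $\|g\|$, we linearize the penalty (Lemma \ref{lem:det}). If those with $|u_i|\lesssim\tau$ dominate, we show that they solve separate scalar problems (Lemma \ref{lem:dec}). The reason is that they form a sparse random set, on which $H$ is nearly diagonal. Lemma \ref{lem:score} limits the effect of the approximation error on $\ip\xi g$.

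We use three groups of elementary facts, all for $0<q<1$. First, for all real $t$ and $t'$,
\begin{equation}\label{eq:P}
|P_i(t)-P_i(t')|\le\lambda|t-t'|^q,\qquad|P_i(t)|\le\lambda|u_i|^{q-1}|t|,\qquad|P_i(t)-\lambda\psi(u_i)t|\lesssim\lambda|u_i|^{q-2}t^2 .
\end{equation}
The last two are rescalings of $||1+t|^q-1|\le|t|$ and $||1+t|^q-1-qt|\lesssim t^2$.

Second, let $b_*=(2-2q)^{1/(2-q)}$ and $y_*=b_*+\psi(b_*)$. Then $\eta(y;\chi)=0$ for $|y|<y_*\chi^{1/(2-q)}$. For $|y|>y_*\chi^{1/(2-q)}$, it is the unique solution of $b+\chi\psi(b)=y$ with $|b|>b_*\chi^{1/(2-q)}$; see \cite{MS,Zheng}. On that range $b+\chi\psi(b)$ has derivative in $(1/2,1)$. We write $k(y;\chi)=y-\eta(y;\chi)$.

Third, let $Q(t)=\sup_x\Pb(|B-x|\le t)$. Given $\zeta$, the $u_i$ are independent, and each falls in any given interval of length $2t$ with probability at most $Q(t)$. In Theorem \ref{thm:reg}, $f'$ is integrable, so $f$ is bounded and uniformly continuous; there we set $\ell=1$. In Theorem \ref{thm:sing} the same argument gives $f(x)\lesssim1+|x|^{\ell-1}$. In both cases $Q(t)\lesssim t^\ell$ for all $t>0$. Consequently
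\begin{align}
\E|u_i|^{-\nu}\ind{|u_i|>t}&\lesssim t^{\ell-\nu}&&\text{if }\nu>\ell,\label{eq:tail}\\
\|\psi(u)-\psi(\beta)\|_\nu&\to0\quad(\sigma\to0)&&\text{if }\nu\ge1\text{ and }\nu(1-q)<\ell.\label{eq:psiconv}
\end{align}
The first is a sum over dyadic intervals. The second holds because the difference tends to zero in probability and has a bounded moment of some order larger than $\nu$.

\subsubsection{The linear term}

\begin{lemma}\label{lem:score}
Under the conditions of Theorem \ref{thm:reg} or \ref{thm:sing}, there is a random vector $T$ such that
\[
\ip\xi h=\sigma^2\ip{H^2T}h
\]
for every square integrable function $h$ of $y$. In Theorem \ref{thm:reg} one can take $T=J(\beta)$. In Theorem \ref{thm:sing} one can arrange $\|T\|^2\lesssim\sigma^{\ell-2}$ for $\sigma\le1$.
\end{lemma}

\begin{proof}
Let $U=H^{-1}\zeta/\sigma^2$, so that $\xi=\sigma^2H^2U$. Take $v\equiv1$ in the first case, and $v(x)=\min(1,(|x|/\sigma-1)_+)$ in the second. The joint density of $(\beta,u)$ is $\prod_jf(\beta_j)$ times a Gaussian factor whose logarithmic derivative in $\beta_i$ is $U_i$. The function $vf$ is bounded and absolutely continuous. Integrating by parts in $\beta_i$ with $u$ fixed gives
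\[
\E[v(\beta_i)U_i\mid u]=\E[v(\beta_i)J(\beta_i)-v'(\beta_i)\mid u].
\]
Hence $T_i=(1-v(\beta_i))U_i+v(\beta_i)J(\beta_i)-v'(\beta_i)$ satisfies $\E[T\mid u]=\E[U\mid u]$. The residual $y-Xu$ is independent of $(\beta,u)$, so the same holds given $y$. This proves the identity. In the second case, $U$ is independent of $\beta$ and $J^2f\lesssim|x|^{\ell-3}$ near zero, so
\[
\E T_i^2\lesssim\sigma^{-2}F(2\sigma)+\E J(B)^2\ind{|B|>\sigma}\lesssim\sigma^{\ell-2}.\qedhere
\]
\end{proof}

Any estimator with finite risk has the form $u-Hh$. Its gain is $2\sigma^2\ip{HT}{Hh}-\|Hh\|^2\le\sigma^4\|HT\|^2$. Since $\|HJ(\beta)\|^2=M_0\E J(B)^2$, this proves the final assertions of Theorems \ref{thm:reg} and \ref{thm:sing}. It also shows that
\begin{equation}\label{eq:apriori}
\G(\lambda)\ge0\quad\Longrightarrow\quad\|g\|\lesssim\sigma^2\|T\| .
\end{equation}

\subsubsection{Linearization}

\begin{lemma}\label{lem:det}
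Let $0<q<1$ and $e=g-\lambda\psi(u)$. The following hold whenever no $u_i$ vanishes, with constants that depend only on $q$ and $\kappa$.
\begin{itemize}
\item[(a)] $\big|\min(|u|,\lambda|u|^{q-1})\big|_2\lesssim|g|_2\lesssim\big|\min(\tau,\lambda|u|^{q-1})\big|_2$.
\item[(b)] $|e_i|\lesssim\lambda|u_i|^{q-1}$ if $|u_i|\le\tau$, and $|e_i|\lesssim\tau\min(1,|\Delta_i|/|u_i|)$ if $|u_i|>\tau$.
\item[(c)] For all sufficiently large $K$, the vector $h^K=\lambda\psi(u)\ind{|u|>K\tau}$ satisfies
\[
|g-h^K|_2^2\lesssim K^{q-2}|h^K|_2^2+K^q\tau^2\,\#\{i:|u_i|\le K\tau\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each $i$, either $|\Delta_i|\ge|u_i|/2$, or $0<|\hat\beta_i|\le2|u_i|$ and then $|g_i|\gtrsim\lambda|u_i|^{q-1}$. Since $|\Delta|_2\asymp|g|_2$, the lower bound follows. Now let $z=\min(\tau,\lambda|u|^{q-1})$. We have $P_i\ge-\tau^2=-z_i^2$ if $|u_i|\le\tau$, and $P_i(t)\ge-z_i|t|$ otherwise. So $\Phi(\Delta)\le\Phi(0)=0$ gives $|\Delta|_2^2\lesssim|z|_2^2+|z|_2|\Delta|_2$, which is the upper bound.

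(b) Adding $\tau\sign(g_i)$ to $\Delta_i$ cannot decrease $\Phi$. By \eqref{eq:P}, $0\le-\tau|g_i|+\kappa\tau^2/2+\tau^2$, so $|g_i|\lesssim\tau$. Thus $|e_i|\lesssim\max(\tau,\lambda|u_i|^{q-1})$. This proves the claim unless $|u_i|>\tau$ and $|\Delta_i|\le|u_i|/2$. In that case
\[
|e_i|=\lambda|\psi(u_i+\Delta_i)-\psi(u_i)|\lesssim\lambda|u_i|^{q-2}|\Delta_i|\le\tau|\Delta_i|/|u_i| .
\]

(c) Write $h=h^K$ and $E(x)=\sum_i(P_i(x_i)-h_ix_i)$. Then
\[
\Phi(x)=\tfrac12(x+Hh)'H^{-1}(x+Hh)-\tfrac12h'Hh+E(x).
\]
If $|u_i|>K\tau$, the $i$th term of $E$ is $O(K^{q-2}x_i^2)$ by \eqref{eq:P}. Otherwise its absolute value is at most $\lambda|x_i|^q\le K^q\tau^2+K^{q-2}x_i^2$. Hence $\Phi(-Hg)\le\Phi(-Hh)$ implies
\[
|g-h|_2^2\lesssim K^{q-2}(|g|_2^2+|h|_2^2)+K^q\tau^2\#\{i:|u_i|\le K\tau\}.
\]
Use $|g|_2^2\le2|g-h|_2^2+2|h|_2^2$, and for large $K$ move the first of these terms to the left.
\end{proof}

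\begin{lemma}\label{lem:diag}
Let $0<q<1$. Suppose each $h_i$ is a function of $u_i$ with $|h_i|\lesssim\lambda|u_i|^{q-1}$. If $\|h\|^2\lesssim W$ and $\lambda^2=o(W)$ along a sequence, then $\|Hh\|^2=\Eb\omega_ih_i^2+o(W)$.
\end{lemma}

\begin{proof}
Given $\zeta$, the $h_i$ are independent; let $\bar h_i$ be their conditional means. The difference $\|Hh\|^2-\Eb\omega_ih_i^2$ equals $p^{-1}\sum_{i\ne j}(H^2)_{ij}\E\bar h_i\bar h_j$, which is $O(\|\bar h\|^2)$. Splitting at $|u_i|=t$ and using the Cauchy--Schwarz inequality, we get $\bar h_i^2\lesssim Q(t)\E[h_i^2\mid\zeta]+\lambda^2t^{2q-2}$. So $\limsup\|\bar h\|^2/W\lesssim Q(t)$ for every $t>0$.
\end{proof}

\subsubsection{Decoupling of the small coordinates}

The following is a version of the cut norm estimate in \cite{RV}. We include the proof for completeness.

\begin{lemma}\label{lem:sub}
Let $D$ be a $p\times p$ matrix with zero diagonal. Let $S$ contain each index independently, with probability at most $\varpi$. Let $N$ be the maximum of $x'Dz$ over $x,z\in[-1,1]^p$ supported on $S$. Then $\E N\lesssim\varpi^{3/2}p\,\|D\|_{\rm op}$.
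\end{lemma}

\begin{proof}
If $I$ is a uniformly random set of indices, then $x'Dz=4\E_I\,x_I'Dz_{I^c}$. So it suffices to bound, for fixed $I$, the expectation of $\sup_z\sum_{i\in I}\iota_i|(Dz)_i|$. Here $\iota_i=\ind{i\in S}$, and $z\in[-1,1]^p$ is supported on $S'=S\setminus I$. Condition on $S'$, which is independent of $(\iota_i)_{i\in I}$. Replacing each $\iota_i$ by its mean gives at most $\varpi\sqrt{p|S'|}\,\|D\|_{\rm op}$. Let $\epsilon_i$ be independent random signs. By symmetrization and the contraction principle \cite[Theorem 4.12]{LT}, the expected supremum of the centered part is at most a constant times
\[
\E\sup_z\Big|\sum_{i\in I}\epsilon_i\iota_i(Dz)_i\Big|=\sum_{j\in S'}\E\Big|\sum_{i\in I}\epsilon_i\iota_iD_{ij}\Big|\le|S'|\sqrt\varpi\,\|D\|_{\rm op}.
\]
Finally, $\E|S'|\le\varpi p$.
\end{proof}

\begin{lemma}\label{lem:dec}
Suppose $2q+\ell<2$, and let $g^0_i=k(u_i;\lambda H_{ii})/H_{ii}$. Then $\|g\|^2+\|g^0\|^2\lesssim\tau^{2+\ell}$. As $\lambda\to0$, uniformly in $\sigma$,
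\[
\|g-g^0\|^2=o(\tau^{2+\ell}),\qquad\|Hg\|^2=\Eb\omega_i(g_i^0)^2+o(\tau^{2+\ell}).
\]
\end{lemma}

\begin{proof}
The number $\Delta^0_i=-H_{ii}g^0_i$ minimizes $\Phi_i(t)=t^2/(2H_{ii})+P_i(t)$. Let $\Phi_i^*\le0$ be the minimum. Lemma \ref{lem:det}(a) with $p=1$ gives $|g^0_i|\lesssim\min(\tau,\lambda|u_i|^{q-1})$. Fix $K\ge1$, and put
\[
S=\{i:|u_i|\le K\tau\},\qquad z_i=\lambda|u_i|^{q-1}\ind{i\notin S},\qquad g^S_i=g^0_i\ind{i\in S}.
\]
By \eqref{eq:tail},
\begin{equation}\label{eq:z}
\|g^0-g^S\|\lesssim\|z\|\lesssim\varepsilon_K\tau^{1+\ell/2},\qquad\varepsilon_K=K^{(2q+\ell-2)/2}.
\end{equation}
The case $K=1$, the bound $Q(\tau)\lesssim\tau^\ell$ and Lemma \ref{lem:det}(a) give the first claim. Let $D$ be the off-diagonal part of $H$, and define $N$ as in Lemma \ref{lem:sub}.

\emph{Step 1: an upper bound on $\Phi(\Delta)$.} We evaluate $\Phi$ at $-Hg^S$. The quadratic part is at most $\sum_{i\in S}(\Delta^0_i)^2/(2H_{ii})+C\tau^2N$. For $i\in S$, the $i$th coordinate of $-Hg^S$ is $\Delta^0_i-(Dg^S)_i$, and $\sum_{i\in S}|(Dg^S)_i|\lesssim\tau N$. Apply the first bound of \eqref{eq:P} and H\"older's inequality on $S$, and the second bound of \eqref{eq:P} off $S$. This gives
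\begin{equation}\label{eq:up}
\Phi(\Delta)\le\sum_{i\in S}\Phi_i^*+C\tau^2(N+|S|^{1-q}N^q)+C|z|_2|g^0|_2 .
\end{equation}

\emph{Step 2: a lower bound.} For $i\in S$, let $x_i$ be the projection of $\Delta_i$ onto $[-K\tau,K\tau]$, and put $h_i=-x_i/H_{ii}$. Put $h_i=0$ off $S$. We have the identity
\[
\tfrac12\Delta'H^{-1}\Delta=\tfrac12(g-h)'H(g-h)-h'\Delta-\tfrac12h'Hh .
\]
Here $-h'\Delta\ge\sum_{i\in S}x_i^2/H_{ii}$ and $h'Hh\le\sum_{i\in S}x_i^2/H_{ii}+CK^2\tau^2N$. Also $P_i(\Delta_i)\ge P_i(x_i)$ for $i\in S$, because $|u_i|\le K\tau$. Therefore
\begin{equation}\label{eq:low}
\Phi(\Delta)\ge\frac{|g-h|_2^2}{2\kappa}+\sum_{i\in S}\Phi_i(x_i)-CK^2\tau^2N-|z|_2|\Delta|_2 .
\end{equation}
Given $\zeta$, Lemma \ref{lem:sub} applies with $\varpi=Q(K\tau)$. Hence $\E N\lesssim\varpi^{3/2}p$, and by H\"older's inequality $\E|S|^{1-q}N^q\lesssim\varpi^{1+q/2}p$. For fixed $K$, both are $o(p\tau^\ell)$. Combining \eqref{eq:z}, \eqref{eq:up} and \eqref{eq:low}, we obtain
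\begin{equation}\label{eq:excess}
\|g-h\|^2+\Eb(\Phi_i(x_i)-\Phi_i^*)\ind{i\in S}\lesssim(\varepsilon_K+o(1))\tau^{2+\ell},
\end{equation}
where the implied constant does not depend on $K$.

\emph{Step 3: stability of the scalar problem.} Let $0<\varepsilon<1$, suppose $||y|-y_*|\ge\varepsilon$, and write $\eta=\eta(y;1)$. We claim that there is $\chi>1$, depending only on $q$ and $\varepsilon$, such that $\eta$ also minimizes
\[
b\mapsto\tfrac12(b-y)^2+|b|^q-\tfrac12(1-\chi^{-1})(b-\eta)^2 .
\]
Up to an additive constant this function is $\chi^{-1}[\frac12(b-\tilde y)^2+\chi|b|^q]$, where $\tilde y=\eta+\chi(y-\eta)$. Take $\chi$ close to one. If $|y|\le y_*-\varepsilon$, then $\eta=0$ and $|\tilde y|<y_*$. If $|y|\ge y_*+\varepsilon$, then $\tilde y=\eta+\chi\psi(\eta)$ and $|\eta|\ge b_*+\varepsilon>b_*\chi^{1/(2-q)}$. In both cases $\eta(\tilde y;\chi)=\eta$, which proves the claim.

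Let $\tau_i=(\lambda H_{ii})^{1/(2-q)}\asymp\tau$. After rescaling, the claim shows that
\[
(x_i-\Delta_i^0)^2\le C_\varepsilon(\Phi_i(x_i)-\Phi_i^*)\qquad\text{unless}\quad\big||u_i|/\tau_i-y_*\big|<\varepsilon .
\]
The exceptional event has probability $\lesssim(\varepsilon\tau)^\ell$. On it, $\Phi_i(x_i)-\Phi_i^*\ge x_i^2/(2\kappa)-C\tau^2$, so $(x_i-\Delta^0_i)^2\lesssim\Phi_i(x_i)-\Phi_i^*+\tau^2$. On $S$ we have $h_i-g_i^S=-(x_i-\Delta_i^0)/H_{ii}$. Thus \eqref{eq:z} and \eqref{eq:excess} give
\[
\limsup_{\lambda\to0}\ \tau^{-2-\ell}\|g-g^0\|^2\le C_\varepsilon\varepsilon_K+C\varepsilon^\ell .
\]
Let $K\to\infty$ and then $\varepsilon\to0$. The claim about $\|Hg\|^2$ now follows from Lemma \ref{lem:diag} applied to $g^0$, because $\lambda^2=\tau^{4-2q}=o(\tau^{2+\ell})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}\label{pf:reg}

Let first $q\ge1$. Lemma \ref{lem:score} with $p=1$ gives $a_q(s)=\E[J(B)\psi(B+sZ)]/q$, which tends to $\alpha_q$. The result follows from Lemma \ref{lem:iid}.

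Now let $q<1$. For small $\sigma$, each $|u_i|$ lies in a fixed compact subset of $(0,\infty)$ with probability at least $1/2$. So $\|g\|\gtrsim\min(\lambda,1)$ by Lemma \ref{lem:det}(a). By \eqref{eq:apriori}, $\G(\lambda)\ge0$ forces $\lambda\lesssim\sigma^2$. It therefore suffices to evaluate
\begin{equation}\label{eq:gainJ}
\G(\lambda)=2\sigma^2\ip{H^2J(\beta)}g-\|Hg\|^2
\end{equation}
along arbitrary sequences with $\sigma\to0$ and $0<\lambda\to0$. The densities of the $u_i$ are uniformly bounded and converge uniformly to $f$.

\subsubsection{The first term of \eqref{eq:gainJ}}

If $q>1/2$ we may take $r=2$. Let $r'=r/(r-1)$, so that $r'(1-q)<1$. We claim that
\begin{equation}\label{eq:gconv}
\|g-\lambda\psi(\beta)\|_{r'}=o(\lambda).
\end{equation}
By \eqref{eq:psiconv}, it is enough to show that $\|e\|_{r'}=o(\lambda)$.

Suppose $q>1/2$. Then $\|h^K\|\lesssim\lambda$ and $\|\lambda\psi(u)-h^K\|^2\le C_K\tau^3$. Lemma \ref{lem:det}(c) gives $\|e\|^2\lesssim K^{q-2}\lambda^2+C_K\tau^3$. Since $\tau^3=o(\lambda^2)$ and $K$ is arbitrary, the claim follows.

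Suppose $q\le1/2$, so that $r'<2$. Lemma \ref{lem:det}(a) gives $\|\Delta\|^2\lesssim\tau^3\log(1/\tau)$. Define $\nu>2$ by $1/\nu=1/r'-1/2$. By Lemma \ref{lem:det}(b) and H\"older's inequality,
\[
\|e\|_{r'}\lesssim\lambda\big\||u|^{q-1}\ind{|u|\le\tau}\big\|_{r'}+\tau\|\Delta\|\,\big\||u|^{-1}\ind{|u|>\tau}\big\|_\nu\lesssim\tau^{2-1/r}\sqrt{\log(1/\tau)} .
\]
This is $o(\tau^{2-q})=o(\lambda)$ because $1/r<q$. So \eqref{eq:gconv} holds in both cases.

The $J(\beta_j)$ are independent and centered, and the rows of $H^2$ have bounded Euclidean norm. The Marcinkiewicz--Zygmund inequality gives $\|H^2J(\beta)\|_r\lesssim1$. By \eqref{eq:gconv},
\begin{equation}\label{eq:lin}
\ip{H^2J(\beta)}g=\lambda\ip{H^2J(\beta)}{\psi(\beta)}+o(\lambda)=\lambda(q\alpha_qM_0+o(1)).
\end{equation}
If $\alpha_q<0$, it follows that $\G(\lambda)<0$ for all $\lambda>0$ once $\sigma$ is small. From now on $\alpha_q>0$, and hence $f(0)>0$ by \eqref{eq:alpha}.

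\subsubsection{The second term of \eqref{eq:gainJ} and the optimal tuning}

\emph{The case $q>1/2$.} By \eqref{eq:gconv}, $\|Hg\|^2\sim\lambda^2q^2M_0\E|B|^{2q-2}$. Substitute this and \eqref{eq:lin} in \eqref{eq:gainJ}, and maximize the resulting quadratic in $\lambda$.

\emph{The case $q=1/2$.} For fixed $K$ we have $\E(h^K_i)^2\sim2f(0)q^2\lambda^2\log(1/\tau)$, uniformly in $i$. Here $\tau^3=\lambda^2$. Apply Lemma \ref{lem:diag} to $h^K$, and then let $K\to\infty$ in Lemma \ref{lem:det}(c). This gives
\[
\|Hg\|^2\sim\tfrac43f(0)q^2M_0\lambda^2\log(1/\lambda).
\]
For $\lambda\lesssim\sigma^2$ we have $\log(1/\lambda)\ge(2+o(1))\log(1/\sigma)$, with equality when $\lambda\asymp\sigma^2/\log(1/\sigma)$. The quadratic $2\sigma^2q\alpha_qM_0\lambda-\frac83f(0)q^2M_0\log(1/\sigma)\lambda^2$ is maximized at such a $\lambda$. Its maximum is the stated value.

\emph{The case $q<1/2$.} The substitution $y=b+\psi(b)$ gives
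\[
\int_\R k(y;1)^2dy=\frac23y_*^3+2\int_{b_*}^\infty\psi(b)^2(1+\psi'(b))\,db=\frac{(2-q)b_*^3}{3(1-2q)}=:k_q .
\]
Since $g_i^0=\tau_ik(u_i/\tau_i;1)/H_{ii}$, dominated convergence gives $\E(g_i^0)^2\sim f(0)k_q\tau_i^3/H_{ii}^2$, uniformly in $i$. Put $\nu=3/(2-q)$. By Lemma \ref{lem:dec} with $\ell=1$,
\[
\G(\lambda)=(1+o(1))L_1\lambda-(1+o(1))L_2\lambda^\nu,\qquad L_1=2\sigma^2q\alpha_qM_0,\quad L_2=f(0)k_qM_{\nu-2}.
\]
The maximum of $L_1\lambda-L_2\lambda^\nu$ is $(1-1/\nu)L_1(L_1/(\nu L_2))^{1/(\nu-1)}$, and the maximizer tends to zero. Inserting $\nu k_q=(2-2q)^\nu/(1-2q)$ gives the stated value. \qed

\subsection{Proof of Theorem \ref{thm:sing}}\label{pf:sing}

Here $F(t)\sim ct^\ell$. For $q\ge1$ the theorem follows from Lemmas \ref{lem:aq} and \ref{lem:iid}. For $q<1$, \eqref{eq:apriori} reads
\begin{equation}\label{eq:apriori2}
\G(\lambda)\ge0\quad\Longrightarrow\quad\|g\|^2\lesssim\sigma^{2+\ell}.
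\end{equation}

\subsubsection{Proof for the case $1-\ell/2\le q<1$}

Note that $q>1/2$. By \eqref{eq:Aiid} and Lemma \ref{lem:aq}(b),
\[
A\sim qcK_{q,\ell}M_{(q+\ell)/2-1}\,\sigma^{q+\ell-2}.
\]
If $q>1-\ell/2$, then $V\sim q^2M_0\E|B|^{2q-2}$ by \eqref{eq:psiconv}. If $q=1-\ell/2$, then $\E|u_i|^{2q-2}\sim c\ell\log(1/\sigma)$ by Lemmas \ref{lem:gauss}(a) and \ref{lem:avg}(b). In that case Lemma \ref{lem:diag}, with $\lambda=1$, gives $V\sim q^2M_0c\ell\log(1/\sigma)$. It remains to prove that $\G_*\sim\sigma^4A^2/V$.

We first show that $\G(\lambda)\ge0$ forces $\tau/\sigma\to0$. If $\tau\ge\varepsilon\sigma$ with $0<\varepsilon\le1$, then Lemma \ref{lem:det}(a) gives
\[
\sigma^{-2-\ell}\|g\|^2\gtrsim\varepsilon^{4-2q}\sigma^{2-2q-\ell}\,\Eb|u_i|^{2q-2}\ind{|u_i|>\sigma}.
\]
The right side tends to infinity. When $q=1-\ell/2$, this follows from Fatou's lemma and $\E|B|^{-\ell}=\infty$. This contradicts \eqref{eq:apriori2}. The candidate $\lambda=\sigma^2A/V$ also has $\tau/\sigma\to0$, since then $(\tau/\sigma)^{2-q}\asymp\sigma^{2q+\ell-2}/V\to0$. So it suffices to show that, whenever $\tau/\sigma\to0$,
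\begin{equation}\label{eq:mid}
\G(\lambda)=2\lambda\sigma^2A-\lambda^2V+o(\lambda\sigma^2A+\lambda^2V).
\end{equation}
By \eqref{eq:gain}, $\G(\lambda)=2\lambda\sigma^2A+2\ip\xi e-\|\lambda H\psi(u)+He\|^2$. We bound the two terms that involve $e$.

A sum over intervals of length $s$ shows that $\E[(1+(x-B)^2/s^2)\phi((x-B)/s)]\lesssim Q(s)$ for all $x$. By \eqref{eq:regress}, every function $v\ge0$ therefore satisfies
\begin{equation}\label{eq:dens}
\E(1+\xi_i^2/\sigma^2)v(u_i)\lesssim\sigma^{\ell-1}\int_\R v(x)\,dx .
\end{equation}
Lemma \ref{lem:det}(c) and \eqref{eq:dens} give $\|e\|^2\lesssim K^{q-2}\lambda^2V+C_K\tau^3\sigma^{\ell-1}$. Moreover,
\[
\tau^3\sigma^{\ell-1}/\lambda^2=(\tau/\sigma)^{2q-1}\sigma^{2q+\ell-2}\to0 .
\]
Thus $\|e\|^2=o(\lambda^2V)$, and $\|\Delta\|^2=\|\lambda H\psi(u)+He\|^2\sim\lambda^2V$.

Next let $t=\sqrt{\sigma\tau}\ge\tau$. Apply Lemma \ref{lem:det}(b) and \eqref{eq:dens} on the ranges $|u_i|\le\tau$, $\tau<|u_i|\le t$ and $|u_i|>t$. On the last range use the Cauchy--Schwarz inequality. We obtain
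\[
|\ip\xi e|\lesssim\sigma^\ell\tau^2+\sigma^\ell\tau t+\tau\|\Delta\|(\sigma^{\ell+1}/t)^{1/2}\lesssim R+\|\Delta\|\sqrt R,\qquad R=\sigma^{\ell+1/2}\tau^{3/2}.
\]
Finally $R=(\tau/\sigma)^{q-1/2}\lambda\sigma^{q+\ell}=o(\lambda\sigma^2A)$. This proves \eqref{eq:mid}.

\subsubsection{Proof for the case $0<q<1-\ell/2$}

The bracket in the definition of $\Lambda$ is the even function
\[
m(x;\chi)=2\E Zk(x+Z;\chi)-\E k(x+Z;\chi)^2 .
\]
Let $\chi$ range over a bounded set. Lemma \ref{lem:det}(a) gives $|k(y;\chi)|\lesssim\min(\chi^{1/(2-q)},\chi|y|^{q-1})$. For large $|y|$ we have $k=\chi\psi(\eta)$, so $|\partial_yk|\lesssim\chi|y|^{q-2}$. By Lemma \ref{lem:gauss}(b) and the inequality $1+|x|\le(1+|x+Z|)(1+|Z|)$,
\[
|\E Zk(x+Z;\chi)|\lesssim\chi(1+|x|)^{q-2},\qquad\E k(x+Z;\chi)^2\lesssim\chi^{2/(2-q)}(1+|x|)^{2q-2}.
\]
The functions $m(\cdot\,;\chi)$ are equicontinuous, since they are Gaussian averages of uniformly bounded functions. As $2-2q>\ell$, the function $\Lambda$ is finite and bounded on bounded sets, and Lemma \ref{lem:avg}(a) applies uniformly in $\chi$. Also $k(y;\chi)/\chi\to\psi(y)$ as $\chi\to0$, and $2/(2-q)>1$. Dominated convergence and the integral in the proof of Lemma \ref{lem:aq}(b) give
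\begin{equation}\label{eq:Lambda0}
\Lambda(\chi)=2qK_{q,\ell}\chi+o(\chi)\qquad(\chi\to0).
\end{equation}
In particular $\sup_\gamma\Psi(\gamma)\gtrsim1$. Write $\lambda=\gamma\sigma^{2-q}$, so that $\gamma=(\tau/\sigma)^{2-q}$. We consider three ranges of $\gamma$.

First let $\gamma$ lie in a compact subset of $(0,\infty)$. By Lemmas \ref{lem:score} and \ref{lem:dec}, $|\ip\xi{g-g^0}|\lesssim\sigma^2\|T\|\|g-g^0\|=o(\sigma^{2+\ell})$. Note that $g_i^0=s_ik(u_i/s_i;\gamma H_{ii}^{q/2})/H_{ii}$. Using \eqref{eq:gain}, \eqref{eq:regress}, Lemma \ref{lem:dec} and Lemma \ref{lem:avg}(a), we obtain
\begin{equation}\label{eq:sat}
\G(\lambda)=\frac1p\sum_i\frac{\omega_is_i^2}{H_{ii}^2}\,\E m(B/s_i;\gamma H_{ii}^{q/2})+o(\sigma^{2+\ell})=(c\Psi(\gamma)+o(1))\sigma^{2+\ell},
\end{equation}
uniformly in this range.

Next let $\gamma$ be small. Then $\Psi(\gamma)\lesssim\gamma$ by \eqref{eq:Lambda0}. By Lemmas \ref{lem:score} and \ref{lem:dec},
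\[
\G(\lambda)\lesssim\sigma^2\|T\|\|g\|\lesssim(\tau/\sigma)^{1+\ell/2}\sigma^{2+\ell}.
\]
Since $\sup\Psi\gtrsim1$, the values of $\gamma$ below a small constant affect neither $\sup\Psi$ nor $\G_*$.

Finally let $\tau\ge L\sigma$, where $L\ge1$. For small $\sigma$, the event $L\sigma\le|u_i|\le4L\sigma$ has probability at least
\[
\Pb(2L\sigma<|B|\le3L\sigma)\,\Pb(|\zeta_i|\le\sigma)\gtrsim(L\sigma)^\ell .
\]
Lemma \ref{lem:det}(a) gives $\|g\|^2\gtrsim(L\sigma)^{2+\ell}$, with a constant that does not depend on $L$. By \eqref{eq:apriori2}, we can fix $L$ so that $\G(\lambda)<0$ for all $\gamma\ge L^{2-q}$ and all small $\sigma$. Applying this and \eqref{eq:sat} to the design $X=I$ shows that $\Lambda(\chi)\le0$ for $\chi\ge L^{2-q}$. Hence $\Psi(\gamma)\le0$ for $\gamma\ge\kappa^{q/2}L^{2-q}$.

Both suprema can therefore be restricted to a fixed compact range of $\gamma$. It follows that $\sup\Psi\lesssim1$, and \eqref{eq:sat} gives $\G_*\sim c\sup_\gamma\Psi(\gamma)\,\sigma^{2+\ell}$. \qed

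\end{document}
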